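\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
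\newcommand{\Up}{\operatorname{Up}}

\begin{document}

\title{Computing unification types of\\ tabular logics and arithmetical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that computes the unification type of the variety generated by a finite algebra, provided that this variety is arithmetical and has the congruence extension property. This covers all finitely generated arithmetical Fregean varieties, all tabular intermediate logics and all tabular normal modal logics. The algorithm tests a finite condition on the ways in which subdirectly irreducible algebras can be glued along forests. If the condition holds, then every unification problem has a computable finite complete set of unifiers. If it fails, then a construction from structural Ramsey theory shows that the variety is nullary. In particular, the infinitary type does not occur.\newline

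Key words: unification type, decidability, Fregean varieties, intermediate logics, modal logics, partite construction
\end{abstract}

\section{Introduction}

The unification type of a variety tells how many substitutions are needed to describe all solutions of a system of equations. The variety is unitary if one always suffices, and finitary if finitely many do. In the remaining cases it is infinitary or nullary, according to whether or not an irredundant description always exists. Determining the type is a basic task of unification theory and, for varieties related to logic, a standard route to admissible rules, see \cite{BaaGhi11}.

S\l omczy\'{n}ska \cite{Slo12} described by identities the congruence permutable Fregean varieties that have projective unifiers. Such varieties are unitary, but for Heyting algebras they are only the varieties of G\"{o}del-Dummett algebras. Beyond them the type behaves irregularly. Ghilardi proved that the variety of all Heyting algebras is finitary and that its subvariety given by the weak excluded middle is unitary \cite{Ghi99}, and he found finitely generated subvarieties of neither type \cite{Ghi04}. Dzik, Kost and Wojtylak \cite{DKW22,DKW25} characterized the finitary and unitary locally tabular intermediate and transitive modal logics by maps between Kripke models. They determined the types of many particular logics and described the hereditarily finitary intermediate logics. They also observed that the other finitary logics are scattered among the nullary ones. Their characterization quantifies over substitutions in arbitrarily many variables, and so it is not a decision procedure. As far as we know, no such procedure was available even for the logic of a finite poset.

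In this paper we solve the problem for every finitely generated arithmetical variety with the congruence extension property. We show that such a variety is unitary or finitary iff each of finitely many explicitly given lifting problems has a solution on a forest of bounded size, and that it is nullary otherwise (Theorem \ref{main}). One more finite test separates the unitary case from the finitary one. Hence the type is computable from a generating algebra (Corollary \ref{alg}). The result applies to arithmetical Fregean varieties, to tabular intermediate logics, and to tabular normal modal logics, transitive or not (Corollary \ref{logics}). For intermediate logics we translate the criterion into the language of posets (Theorem \ref{posets}). It follows, for instance, that the logic of almost every finite rooted poset is nullary. The absence of the infinitary type for locally tabular intermediate logics is already stated in the preprint version of \cite{DKW25}. We do not use that statement.

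The idea of the proof is as follows. To replace a unifier by a more general one in few variables, one colours the points dual to a large free algebra with few colours. The colours form configurations that need not occur among the points themselves. If the colouring is chosen well, then every small tree-like unfolding of such a configuration does occur, and this gives finite complete sets of unifiers. Conversely, Ramsey theory shows that nothing more can be guaranteed. Here we adapt the iterated partite construction of Ne\v{s}et\v{r}il and R\"{o}dl in the form developed by Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HubNes19}. The approach through projective algebras and finite duality goes back to Ghilardi \cite{Ghi97,Ghi04}, and the use of products of projective algebras in the test for unitarity to Ghilardi and Sacchetti \cite{GhiSac04}. We use congruence distributivity throughout, so Fregean varieties without this property are not covered.

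\section{Unification and arithmetical varieties}

Throughout the paper $\V$ is a non-trivial variety generated by a finite algebra of finite signature. We assume that $\V$ is \textsl{arithmetical}, i.e. congruence permutable and congruence distributive. We also assume the \textsl{congruence extension property} (CEP): every congruence of a subalgebra is the restriction of a congruence of the whole algebra. All algebras belong to $\V$. Free algebras have finite non-zero rank, and so they are finite. We write $\bF_X$ for the free algebra over $X$ and $\bF_j$ for the free algebra of rank $j$.

A finite system of equations in the variables $X$ can be replaced by the congruence $\theta$ it generates in $\bF_X$. Every congruence of $\bF_X$ arises in this way.

\begin{definition}
A \textsl{unifier} for $\theta$ is a homomorphism $\tau$ from $\bF_X$ to a free algebra such that $\theta\subseteq\ker\tau$. The unifiers of the form $\varphi\tau$, where $\varphi$ is a homomorphism of free algebras, are the \textsl{instances} of $\tau$. A set of unifiers is \textsl{complete} if every unifier is an instance of one of its members, and \textsl{minimal} if no member is an instance of another.

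We call $\V$ \textsl{nullary} if some $\theta$ has no minimal complete set of unifiers. Otherwise $\V$ is \textsl{unitary} if all minimal complete sets have at most one element, \textsl{infinitary} if one of them is infinite, and \textsl{finitary} in the remaining case.
\end{definition}

We use three standard facts, see \cite{BurSan81,KaaPix01}. Firstly, by J\'{o}nsson's lemma, every subdirectly irreducible algebra in $\V$ is a homomorphic image of a subalgebra of the generating algebra. We fix a finite set $\cS$ containing one such algebra from each isomorphism class. The monolith of a subdirectly irreducible algebra is always denoted by $\mu$. Secondly, the Chinese remainder theorem holds: a finite system $x\equiv_{\alpha_i}a_i$ is solvable whenever $(a_i,a_j)\in\alpha_i\vee\alpha_j$ for all $i,j$. Thirdly, by distributivity,
\begin{enumerate}
\item[(D)] a meet irreducible congruence that contains the intersection of finitely many congruences contains one of them.
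\end{enumerate}

A \textsl{lift} of a homomorphism $h:\bP\to\bS/\mu$ is a homomorphism $l:\bP\to\bS$ with $l(p)/\mu=h(p)$ for all $p\in P$. We say that $\bS$ \textsl{splits} if the identity of $\bS/\mu$ has a lift.

\begin{lemma}\label{sub}
Let $\bB$ be a subalgebra of $\bS\in\cS$. If $\mu|_B$ is non-zero, then $\bB$ is subdirectly irreducible with the monolith $\mu|_B$.
\end{lemma}

\begin{proof}
By CEP, a non-zero congruence of $\bB$ is the restriction of a non-zero congruence of $\bS$, and so it contains $\mu|_B$.
\end{proof}

We now describe finite algebras by their subdirectly irreducible quotients. An \textsl{arrow} is a surjective homomorphism between members of $\cS$. It is \textsl{proper} if it is not injective. All other arrows are automorphisms.

\begin{definition}
A \textsl{diagram} is a finite set $W$ in which every element $w$ has a \textsl{sort} $\bS_w\in\cS$, and every arrow $f:\bS_w\to\bS$ determines an element $fw\in W$ of sort $\bS$, in such a way that $\id w=w$ and $g(fw)=(gf)w$. \textsl{Morphisms} of diagrams preserve sorts and commute with arrows. A diagram is a \textsl{frame} if $fw=gw$ always implies $f=g$.
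\end{definition}

The elements $fw$ form the subdiagram $\langle w\rangle$ generated by $w$. For a finite algebra $\bP$, the surjective homomorphisms from $\bP$ to members of $\cS$ form a frame $Y(\bP)$, on which arrows act by composition. In particular, $Y(\bS)$ is the set of arrows with domain $\bS$. We identify $Y(\bS/\alpha)$ with $\{f\in Y(\bS):\alpha\subseteq\ker f\}$, so that $Y(\bS/\mu)$ consists of the proper ones. In the opposite direction, a diagram $W$ has the algebra of \textsl{sections}
\[
\bL(W):=\Big\{a\in\prod_{w\in W}\bS_w: a(fw)=f(a(w))\text{ for all }w,f\Big\},
\]
possibly empty, with projections $\pr_w$. A morphism $u:U\to W$ induces the homomorphism $u^*:\bL(W)\to\bL(U)$ given by $a\mapsto a\circ u$.

\begin{definition}
A diagram $Z$ is a \textsl{pattern} if there are linear orders $<_z$ on $Y(\bS_z)$, for $z\in Z$, such that
\[
g<_{fz}g'\quad\text{iff}\quad gf<_z g'f
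\]
for all $z\in Z$, $f\in Y(\bS_z)$ and $g,g'\in Y(\bS_{fz})$.
\end{definition}

Subdiagrams of patterns are patterns. Every frame is a pattern: order it linearly and put $g<_wg'$ iff $gw<g'w$. Automorphisms act freely on a pattern. Indeed, if $fz=z$, then $g\mapsto gf$ is an automorphism of a finite linear order, and so $f=\id$.

\begin{proposition}\label{dual}~
\begin{enumerate}
\item[(1)] For a finite algebra $\bP$ the map $p\mapsto(y(p))_{y\in Y(\bP)}$ is an isomorphism from $\bP$ onto $\bL(Y(\bP))$.
\item[(2)] Let $Z_0$ be a subdiagram of a pattern $Z$, and let $a\in\bL(Z_0)$. Suppose that $z\in Z\setminus Z_0$ and $fz\in Z_0$ for all proper $f$. Then the values at $z$ of the extensions of $a$ to $Z_0\cup\langle z\rangle$ form a $\mu$-block of $\bS_z$. In consequence, the restriction $\bL(Z)\to\bL(Z_0)$ is always surjective.
\item[(3)] For a frame $W$ the map $w\mapsto\pr_w$ is an isomorphism from $W$ onto $Y(\bL(W))$.
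\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map is injective by the subdirect representation theorem. Given a section $a$, choose $p_y\in P$ with $y(p_y)=a(y)$. The congruence $\ker y\vee\ker y'$ is the intersection of the kernels of all $y''$ of the form $y''=fy=f'y'$, and for these we have $y''(p_y)=a(y'')=y''(p_{y'})$. The Chinese remainder theorem now gives a preimage of $a$.

(2) The family $a(fz)$, $f$ proper, is a section of $Y(\bS_z/\mu)$. By (1), the elements $b$ with $f(b)=a(fz)$ for all proper $f$ form a $\mu$-block. Each of them gives an extension by $a(gz):=g(b)$ for automorphisms $g$, which is well defined since these act freely. To reach the whole of $Z$, repeat this step, always taking a missing $z$ with $|S_z|$ least.

(3) As $\langle w\rangle\cong Y(\bS_w)$, the projection $\pr_w$ is surjective by (1) and (2). The kernels of the projections intersect to zero, so by (D) every element of $Y(\bL(W))$ has the form $f\pr_w=\pr_{fw}$. Let $w\neq w'$ have the same sort. If $w=fw'$, then $f\neq\id$ and $\pr_w=f\pr_{w'}\neq\pr_{w'}$. If $w\notin\langle w'\rangle$, take a section whose value at $w$ lies in a $\mu$-block with more than one element. Restrict it to the subdiagram generated by $w'$ and all $fw$ with $f$ proper. By (2), this restriction extends to two sections that differ at $w$ and agree at $w'$. So again $\pr_w\neq\pr_{w'}$.
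\end{proof}

From now on we identify $\bP$ with $\bL(Y(\bP))$. If $W$ is a frame and $\pi:\bP\to\bL(W)$ is surjective, then by (3) we may regard $W$ as a subdiagram of $Y(\bP)$ and $\pi$ as the restriction of sections.

\section{Forests and lifting problems}

We fix the numbers
\[
m:=\max_{\bS\in\cS}|S|,\qquad n:=\max_{\bS\in\cS}|Y(\bS)|,\qquad k:=2n^3(n+1)^n .
\]

\begin{definition}
Let $Z$ be a pattern and let $\Gamma$ be a finite simple graph without cycles. Suppose that each vertex $i$ is labelled by some $z_i\in Z$, and each edge has an orientation $i\to j$ and is labelled by an arrow $f$ with $fz_i=z_j$. Let $T$ be the disjoint union of the diagrams $\{i\}\times Y(\bS_{z_i})$, with $(i,gf)$ and $(j,g)$ identified for every such edge and every $g$. The diagram $T$, with the morphism $q:T\to Z$ given by $(i,g)\mapsto gz_i$, is called a \textsl{forest over} $Z$. Its \textsl{vertices} are those of $\Gamma$, and $t\in T$ \textsl{lies over} $q(t)$.
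\end{definition}

Thus $T$ is presented by the generators $t_i:=(i,\id)$ and the relations $ft_i=t_j$. Each edge gives a partial bijection between $Y(\bS_{z_i})$ and $Y(\bS_{z_j})$. Since $\Gamma$ has no cycles, $(i,g)$ and $(j,g')$ are identified iff there is a path from $i$ to $j$ and the composite of the partial bijections along it takes $g$ to $g'$. In particular, $T$ is a frame. We say that a morphism $v:U\to Z$ \textsl{factors through} $T$ if $v=qu$ for a morphism $u:U\to T$.

\begin{lemma}\label{forest}~
\begin{enumerate}
\item[(1)] Let $T_1,\ldots,T_p$ be forests over $Z$, each with a chosen element over the same $z\in Z$. Then there are a forest $T$ and morphisms $T_j\to T$ over $Z$ that take all the chosen elements to one element.
\item[(2)] If $|U|\leq n$ and $v:U\to Z$ factors through a forest, then it factors through a forest with at most $2n|Z|(n+1)^n$ vertices.
\end{enumerate}
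\end{lemma}

\begin{proof}
(1) Add to the disjoint union of the graphs a vertex labelled by $z$. Write each chosen element as $ft_i$, and draw an edge labelled by $f$ from $i$ to the new vertex.

(2) Take a factorization $v=qu$ with as few vertices as possible. For $x\in U$ choose a representative $(i_x,g_x)$ of $u(x)$ and mark the vertex $i_x$. That $u$ is a morphism means that $(i_x,fg_x)$ is identified with $(i_{fx},g_{fx})$ for all $x$ and $f$. This depends only on the composites along paths between marked vertices. By minimality, every vertex of degree at most one is marked. Hence there are at most $2n$ vertices that are marked or have degree at least three, and they divide the edges into at most $2n$ paths. Suppose that two vertices of such a path have the same label and the same composite from its beginning. Then we can identify them and delete the segment between them without changing the composite along the path, contrary to minimality. So each path has at most $|Z|(n+1)^n$ vertices, including its ends, and the bound follows.
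\end{proof}

Let $\bR,\bS\in\cS$, let $\alpha$ be any congruence of $\bR$, and let $g:\bP\to\bR/\alpha$ and $h:\bP\to\bS/\mu$ be homomorphisms. We say that $g$ \textsl{forces} $h$ if there is a homomorphism $\lambda$ from the subalgebra $\{b\in R:b/\alpha\in g(P)\}$ of $\bR$ to $\bS$ such that
\[
b/\alpha=g(p)\quad\text{implies}\quad\lambda(b)/\mu=h(p).
\]
Two properties of this notion are immediate:
\begin{enumerate}
\item[(F1)] if $g$ forces $h$ and the restriction of $g$ to a subalgebra $\bP_0$ factors through $\bR\to\bR/\alpha$, then $h|_{P_0}$ has a lift;
\item[(F2)] if $s$ is a homomorphism onto $\bP$, then $g$ forces $h$ iff $gs$ forces $hs$.
\end{enumerate}

\begin{definition}
A \textsl{lifting problem} is a surjective homomorphism $h:\bL(Z)\to\bS/\mu$, where $Z$ is a pattern and $\bS\in\cS$ does not split. A \textsl{forest solution} of $h$ consists of a forest $q:T\to Z$, an algebra $\bR\in\cS$, a congruence $\alpha$ of $\bR$ and a morphism $u:Y(\bR/\alpha)\to T$ such that $(qu)^*:\bL(Z)\to\bR/\alpha$ forces $h$.
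\end{definition}

We can now state the main result.

\begin{theorem}\label{main}
Let $\V$ be a non-trivial finitely generated arithmetical variety of finite signature with CEP. Then the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\V$ is unitary or finitary;
\item[(2)] $\V$ is not nullary;
\item[(3)] every lifting problem has a forest solution;
\item[(4)] every lifting problem with $|Z|\leq n^2$ has a forest solution with at most $k$ vertices.
\end{enumerate}
If they hold, then $\V$ is unitary iff $\bF_m\times\bF_m$ is projective.
\end{theorem}

\begin{corollary}\label{alg}
There is an algorithm that, given a finite algebra of finite signature generating an arithmetical variety with CEP, computes the unification type of this variety. The type is never infinitary.
\end{corollary}

\begin{proof}
The trivial variety is unitary. Otherwise compute $\cS$ by J\'{o}nsson's lemma. Condition (4) involves, up to isomorphism, finitely many finite objects, which can be listed. The algebra $\bF_m\times\bF_m$ is computable, and a finite algebra $\bP$ is projective iff it is a retract of the finite algebra $\bF_{|P|}$.
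\end{proof}

In Theorem \ref{main} the implication $(1)\Rightarrow(2)$ is obvious, and $(3)\Rightarrow(4)$ follows from Lemma \ref{forest}(2). We prove $(4)\Rightarrow(1)$ and the last assertion in Section \ref{secfin}, and $(2)\Rightarrow(3)$ in Section \ref{secnul}.

\section{Unitary and finitary varieties}\label{secfin}

We first remove the restriction on the size of patterns.

\begin{lemma}\label{small}
If condition (4) holds, then every lifting problem has a forest solution with at most $k$ vertices.
\end{lemma}

\begin{proof}
Let $h:\bL(Z)\to\bS/\mu$ be a lifting problem. Its kernel is the intersection of at most $n$ meet irreducible congruences. By (D), each of them contains $\ker\pr_z$ for some $z\in Z$. These elements $z$ generate a subdiagram $Z_0$ with $|Z_0|\leq n^2$. The restriction $s:\bL(Z)\to\bL(Z_0)$ is surjective and $\ker s\subseteq\ker h$, so $h=h_0s$ for a lifting problem $h_0$. A forest over $Z_0$ is a forest over $Z$, and by (F2) a solution of $h_0$ is a solution of $h$.
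\end{proof}

Let us write $\bP\ll\bP'$ if $\bP$ is a subalgebra of $\bP'$ and, for every $\bS\in\cS$ and every homomorphism $h:\bP'\to\bS/\mu$, the restriction $h|_P$ has a lift.

\begin{lemma}\label{colour}
Assume condition (4). There is an increasing computable function $\beta$ such that for every subalgebra $\bP$ of a free algebra $\bF$ there is a subalgebra $\bP'$ of $\bF$ with $\bP\ll\bP'$ and $|P'|\leq\beta(|P|)$.
\end{lemma}

\begin{proof}
Put $Y:=Y(\bF)$ and fix orders $<_y$ that make $Y$ a pattern. Let $y\equiv_0y'$ if $y$ and $y'$ have the same sort, the same restriction to $P$ and the same order. Let $y\equiv_{j+1}y'$ if $y\equiv_jy'$ and the set
\[
\{(g,f,x/{\equiv_j}): x\in Y,\ fx=gy\}
\]
does not change when $y$ is replaced by $y'$. By induction, these equivalence relations are compatible with the action of arrows. The numbers $c_j$ of their classes satisfy $c_0\leq|\cS|\,m^{|P|}n!$ and $c_{j+1}\leq c_j2^{n^2c_j}$. The quotient $Z:=Y/{\equiv_k}$ is a pattern. We identify $\bP':=\bL(Z)$ with the subalgebra of $\bF=\bL(Y)$ formed by the sections constant on the classes. It contains $P$ and has at most $m^{c_k}$ elements, which defines $\beta$.

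Let $q:T\to Z$ be a forest with at most $k$ vertices. Choose a root in each component of its graph, and let $d(i)$ be the distance from $i$ to the root. Working away from the roots, we choose $y_i\in Y$ that is $\equiv_{k-d(i)}$-equivalent to the members of the class $z_i$, so that $fy_i=y_j$ for every edge $i\to j$ labelled by $f$. At a root take any member of $z_i$. Let $y_i$ be chosen, and let $j$ be a neighbour of $i$ with $d(j)=d(i)+1$. If the edge is $i\to j$, put $y_j:=fy_i$. If it is $j\to i$, take $x\in z_j$. Then $fx\equiv_{k-d(i)}y_i$, and the definition of this relation, with $g=\id$, gives $y_j\equiv_{k-d(j)}x$ such that $fy_j=y_i$. We obtain a morphism $\kappa:T\to Y$ for which $\kappa(t)$ is $\equiv_0$-equivalent to the members of $q(t)$. Hence $\kappa^*$ and $q^*$ agree on $P$.

Now let $h:\bP'\to\bS/\mu$, and let $\bB\leq\bS$ be the preimage of $h(P')$. If $\bB\to h(\bP')$ has a homomorphic right inverse, then $h$ has a lift. Otherwise, by Lemma \ref{sub}, we can replace $\bS$ by $\bB$ and assume that $h$ is a lifting problem. Take a solution $u:Y(\bR/\alpha)\to T$ as in Lemma \ref{small}. On $P$ the map $(qu)^*$ agrees with $(\kappa u)^*:\bF\to\bR/\alpha$, which factors through $\bR$ because $\bF$ is free. By (F1), $h|_P$ has a lift.
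\end{proof}

\begin{lemma}\label{chain}
Let $\bP_0\ll\bP_1\ll\dots\ll\bP_m$, and let $\pi$ be a homomorphism from a finite algebra $\bG$ onto $\bP_m$. Then there is a homomorphism $s:\bP_0\to\bG$ such that $\pi s$ is the inclusion.
\end{lemma}

\begin{proof}
Regard $Y(\bP_m)$ as a subdiagram of $Y(\bG)$, and put
\[
W_j:=Y(\bP_m)\cup\{y\in Y(\bG):|S_y|\leq j\}.
\]
We construct $s_j:\bP_{m-j}\to\bL(W_j)$ such that $s_j(p)$ extends the section $p\in\bL(W_0)$. Let $s_0$ be the identity, and suppose that $s_j$ is given. If $y\in W_{j+1}\setminus W_j$, then $fy\in W_j$ for all proper $f$. So $p\mapsto(s_j(p)(fy))_f$ is a homomorphism from $\bP_{m-j}$ to $\bS_y/\mu$. Its restriction to $\bP_{m-j-1}$ has a lift $l_y$. Choose one such $y$ in each orbit of automorphisms, and extend $s_j(p)$ by putting $s_{j+1}(p)(gy):=g(l_y(p))$ for automorphisms $g$. This defines $s_{j+1}$. Since $W_m=Y(\bG)$, we can take $s:=s_m$.
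\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(4)\Rightarrow(1)$]
Let $\sigma:\bF_X\to\bF$ be a unifier for $\theta$. Starting from its image $\bP_0$, Lemma \ref{colour} gives subalgebras $\bP_0\ll\dots\ll\bP_m$ of $\bF$ with $|P_m|\leq N$, where $N$ is the value at $|F_X|$ of the $m$-th iterate of $\beta$. Take a surjection $\pi:\bF_N\to\bP_m$ and $s$ as in Lemma \ref{chain}. Then $s\sigma$ is a unifier for $\theta$, and $\sigma=\pi s\sigma$ is its instance. So the unifiers with values in $\bF_N$ form a finite complete set.
\end{proof}

Since $N$ is computable, so is a minimal complete set of unifiers for $\theta$.\medskip

\begin{proof}[Proof of the last assertion of Theorem \ref{main}]
Let $\V$ be unitary. Present $\bF_m\times\bF_m$ as $\bF_X/\theta$. The two projections give unifiers for $\theta$, which are instances of a single one. So the identity of $\bF_m\times\bF_m$ factors through a free algebra, as required.

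Conversely, let $\bF_m\times\bF_m$ be projective, and let $\sigma:\bF_X\to\bF$ and $\sigma':\bF_X\to\bF'$ be unifiers for some $\theta$. By distributivity, the kernel of any $h:\bF\times\bF'\to\bS/\mu$ is a product congruence. The two factors have at most $m$ classes each. Hence $h$ factors through $\bF_m\times\bF_m$, and so it has a lift. Thus $\bF\times\bF'\ll\bF\times\bF'$. By Lemma \ref{chain}, a surjection from a free algebra onto $\bF\times\bF'$ has a right inverse $s$. Both $\sigma$ and $\sigma'$ are instances of the unifier $s\circ(\sigma,\sigma')$. Therefore every finite complete set can be replaced by one with at most one element.
\end{proof}

\section{Nullary varieties}\label{secnul}

We need frames that locally look like forests over $Z$, but reproduce $Z$ in every colouring with a given number of colours. The next proposition is a variant of the sparsening theorem of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HubNes19}, see also \cite[Theorem 6.11]{HubKon25}, and the proof follows their method. We give it in full, since our forests may be glued only along one-generated subdiagrams.

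\begin{proposition}\label{ramsey}
For every non-empty pattern $Z$ and every $r\geq1$ there are a frame $W$ and a morphism $v:W\to Z$ such that:
\begin{enumerate}
\item[(a)] for every colouring $\chi$ of $W$ with $r$ colours there are $w_z\in v^{-1}(z)$, $z\in Z$, with $\chi(fw_z)=\chi(w_{fz})$ for all $z$ and $f$;
\item[(b)] the restriction of $v$ to any subdiagram with at most $n$ elements factors through a forest.
\end{enumerate}
\end{proposition}

The proof uses two classical results. The first is due to Ne\v{s}et\v{r}il and R\"{o}dl \cite{NesRod77} and to Abramson and Harrington \cite{AbrHar78}. For finite linearly ordered relational structures $\fA,\fB$ it gives another such structure $\fC$ with the following property: for every $r$-colouring of the embeddings $\fA\to\fC$ there is an embedding $e:\fB\to\fC$ such that all embeddings of $\fA$ into $e(\fB)$ have the same colour. The second is the Hales-Jewett theorem \cite{HalJew63}. For a finite non-empty alphabet $\Sigma$, a \textsl{line} is a word $\ell\in(\Sigma\cup\{\star\})^N$ in which $\star$ occurs, and $\ell(a)$ is the result of replacing $\star$ by $a$. If $N$ is large enough, then for every $r$-colouring of $\Sigma^N$ there is a line $\ell$ such that all words $\ell(a)$, $a\in\Sigma$, have the same colour.\medskip

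\begin{proof}
I. \textsl{Passing to relational structures.} For $z\in Z$ and non-empty $I\subseteq Y(\bS_z)$ take a relation symbol $E_{z,I}$. In a forest $q:T\to Z$ interpret it as
\[
\{(ft)_{f\in I}:t\in T,\ q(t)=z\}.
\]
Call a structure in this language \textsl{arboreal} if it has a homomorphism to a forest over $Z$. Let $\fA_z$ be the structure on $Y(\bS_z)$ in which a tuple $(g_1,\ldots,g_p)$ satisfies a relation iff $(g_1t,\ldots,g_pt)$ does for some element $t$ over $z$ of some forest. Clearly, $(f)_{f\in I}$ satisfies $E_{z,I}$ in $\fA_z$. Applying Lemma \ref{forest}(1) to finitely many witnesses, we see that $\fA_z$ is arboreal. Moreover, $f^\sharp:g\mapsto gf$ is an embedding of $\fA_{fz}$ into $\fA_z$. Indeed, if $t$ lies over $z$, then $ft$ lies over $fz$, and by Lemma \ref{forest}(1) every element over $fz$ has this form in a larger forest.

For a finite structure $\fC$ let $W(\fC)$ be the set of pairs $(z,w)$, where $w:\fA_z\to\fC$ is an embedding. Give $(z,w)$ the sort $\bS_z$, and put $f(z,w):=(fz,wf^\sharp)$ and $v(z,w):=z$. Since $wf^\sharp(\id)=w(f)$ and $w$ is injective, $W(\fC)$ is a frame. Call $\fC$ \textsl{$d$-good} if $W(\fC)$ satisfies (a) and all substructures of $\fC$ with at most $d$ points are arboreal.

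It is enough to find an $n$-good $\fC$. To check (b), let $U$ be a subdiagram of $W(\fC)$ with $|U|\leq n$. The set $\{w(\id):(z,w)\in U\}$ contains the images of all these embeddings $w$, and it has a homomorphism $\psi$ to a forest. As $\psi$ preserves $E_{z,Y(\bS_z)}$, for each $(z,w)\in U$ there is $t$ over $z$ with $\psi(w(f))=ft$ for all $f$. Hence $(z,w)\mapsto\psi(w(\id))$ is a morphism over $Z$.

II. \textsl{There is a $0$-good structure.} Order $\fA_z$ by $<_z$. By the definition of a pattern, the maps $f^\sharp$ preserve these orders. Let $\fB$ be an ordered disjoint union of all $\fA_z$. Apply the first of the quoted theorems successively for each $z$. We get $\fC$ such that for every $r$-colouring there is an embedding $e:\fB\to\fC$ for which the colour of $(z,w)$, where $w$ is an order preserving embedding into $e(\fB)$, depends only on $z$. The restrictions of $e$ to the summands witness (a). We now forget the order.

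III. \textsl{The partite construction.} Let $\fC$ be $d$-good. We build a sequence of structures $\fP$, each with a homomorphism $\pi:\fP\to\fC$, the last of which will be $(d+1)$-good. The first one, $\fP_0$, is the disjoint union of copies of $\fA_z$ indexed by $(z,w)\in W(\fC)$, with $\pi$ equal to $w$ on the corresponding summand. Then we make one step $\fP\mapsto\fP'$ for each $(z,w)\in W(\fC)$.

In this step let $\Sigma$ be the set of embeddings $a:\fA_z\to\fP$ with $\pi a=w$. It is non-empty, as $\fP$ will contain a copy of $\fP_0$ over $\fC$. Take $N$ from the Hales-Jewett theorem. For every line $\ell$ define an injection $e_\ell$ on $\fP$ as follows. If $\pi(x)=w(f)$ for some $f$, put
\[
e_\ell(x):=(x_1,\ldots,x_N),\quad\text{where}\quad
x_i:=\begin{cases}x&\text{if }\ell_i=\star,\\ \ell_i(f)&\text{if }\ell_i\in\Sigma.\end{cases}
\]
Otherwise let $e_\ell(x)$ be a new point, different for each pair $(\ell,x)$. Let $\fP'$ be the union of the images of all $e_\ell$, its related tuples being the images of the related tuples of $\fP$. The formula $\pi'(e_\ell(x)):=\pi(x)$ defines a homomorphism $\pi':\fP'\to\fC$.

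Each $e_\ell$ is an embedding. For suppose that $e_\ell(\bar x)=e_{\ell'}(\bar y)$, where $\ell'\neq\ell$ and $\bar y$ satisfies some relation. Then $\pi(\bar y)$ lies in the image of $w$. Looking at a coordinate $i$ with $\ell_i=\star$, we get $\bar x=\bar y$ or $\bar x=\ell'_iw^{-1}\pi(\bar y)$. As $w$ is an embedding, in both cases $\bar x$ satisfies the same relation.

IV. \textsl{The last structure satisfies (a).} For $a\in\Sigma$ the embedding $e_\ell a$ depends only on the word $\ell(a)$. So an $r$-colouring of $W(\fP')$ induces one of $\Sigma^N$, and for some line $\ell$ all $(z,e_\ell a)$, $a\in\Sigma$, have the same colour. Now let $\chi$ be an $r$-colouring for the last structure. Choosing such lines backwards through the steps, we obtain an embedding $e$ of $\fP_0$ into the last structure and an $r$-colouring $\bar\chi$ of $W(\fC)$ such that
\[
\chi(z,ea)=\bar\chi(z,\pi a)
\]
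whenever $a:\fA_z\to\fP_0$ and $\pi a$ are embeddings. Let the elements $(z,w_z)$ witness (a) for $\bar\chi$, and let $a_z$ be the inclusions of the corresponding summands of $\fP_0$. Then the elements $(z,ea_z)$ witness (a) for $\chi$.

V. \textsl{Substructures with at most $d+1$ points are arboreal.} This holds for $\fP_0$. Assume it for $\fP$, and let $D$ be a set of at most $d+1$ points of $\fP'$. If $D$ lies in the image of one $e_\ell$, we are done. Otherwise each $D_\ell:=D\cap e_\ell(\fP)$ has at most $d$ points. So the substructure $\pi'(D_\ell)$ of $\fC$ has a homomorphism $\psi_\ell$ to a forest $T_\ell$. Put $I:=\{f:w(f)\in\pi'(D_\ell)\}$. As $w$ and $\psi_\ell$ preserve $E_{z,I}$, there is $t_\ell\in T_\ell$ over $z$ such that $\psi_\ell(w(f))=ft_\ell$ for $f\in I$. (If $I$ is empty, add an isolated vertex labelled by $z$.) Glue the forests $T_\ell$ by Lemma \ref{forest}(1), so that all $t_\ell$ become one element $t$. A point lying in two of the sets $D_\ell$ is mapped by $\pi'$ to some $w(f)$, and both maps $\psi_\ell\pi'$ now take it to $ft$. Hence these maps combine into one map on $D$. It is a homomorphism, since every related tuple of $D$ lies in some $D_\ell$.

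By induction on $d$ there is an $n$-good structure, as desired.
\end{proof}

For the rest of this section we fix a lifting problem $h:\bL(Z)\to\bS/\mu$ and turn it into a unification problem. Take the variables
\[
X:=\{x_{a,i}:a\in\bL(Z),\ 1\leq i\leq m\}.
\]
Let $s:\bF_X\to\bL(Z)$ be the surjection given by $s(x_{a,i}):=a$, and put $\rho:=hs$. Let $l$ be a lift of $\rho$. Since $\bS$ does not split, $\mu$ is non-zero on the image of $l$. By Lemma \ref{sub}, $\ker l$ is meet irreducible and its upper cover is $\ker\rho$. By (D), there is a least congruence of $\bF_X$ not contained in $\ker l$. Let $\theta$ be the join of these congruences over all lifts $l$. Then a homomorphism $\tau$ from $\bF_X$ to a free algebra is a unifier for $\theta$ iff
\begin{equation}
\text{no lift $l$ of $\rho$ satisfies }\ker\tau\subseteq\ker l. \label{unif}
\end{equation}

For a frame $W$, call a homomorphism $\sigma:\bF_X\to\bL(W)$ \textsl{safe} if there is no morphism $u:Y(\bR/\alpha)\to W$, with $\bR\in\cS$ and $\alpha$ a congruence of $\bR$, such that $u^*\sigma$ forces $\rho$. The next lemma shows that this local condition describes the maps that can be completed to unifiers.

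\begin{lemma}\label{safe}~
\begin{enumerate}
\item[(1)] Every unifier $\tau:\bF_X\to\bF=\bL(Y(\bF))$ for $\theta$ is safe.
\item[(2)] If $\sigma:\bF_X\to\bL(W)$ is safe, then $\sigma=\pi\tau$ for a unifier $\tau:\bF_X\to\bF$ for $\theta$ and a homomorphism $\pi:\bF\to\bL(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $u^*\tau$ forces $\rho$ by means of $\lambda$. As $\bF$ is free, $u^*:\bF\to\bR/\alpha$ is induced by some $\varphi:\bF\to\bR$. Then $\lambda\varphi\tau$ is a lift of $\rho$, contrary to (\ref{unif}).

(2) Take a surjection $\pi$ from a free algebra $\bF$ onto $\bL(W)$, and regard $W$ as a subdiagram of $Y:=Y(\bF)$. We extend the sections $\sigma(x)$, $x\in X$, to sections $\tau(x)$ of $Y$, one orbit at a time, as in Proposition \ref{dual}(2). At a new element $y$ the value for each variable can be chosen freely in a prescribed $\mu$-block. Whenever the blocks prescribed for $x_{a,1},\ldots,x_{a,m}$ coincide, we choose these $m$ values so that they exhaust the block. This defines $\tau:\bF_X\to\bF$ with $\pi\tau=\sigma$. Since $\rho(x_{s(p),i})=\rho(p)$ for $p\in F_X$, we have:
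\begin{enumerate}
\item[($*$)] if $y\in Y\setminus W$ and $\ker\rho\subseteq(y\tau)^{-1}(\mu)$, then for every $p\in F_X$ the $\mu$-block of $y\tau(p)$ equals $\{y\tau(x_{s(p),i}):1\leq i\leq m\}$.
\end{enumerate}

Suppose that $\ker\tau\subseteq\ker l$ for a lift $l$ of $\rho$. By CEP there is a congruence $\eta$ of $\bF$ with $\tau^{-1}(\eta)=\ker l$. Take $\eta$ maximal. The preimage of every larger congruence contains $\ker\rho$, so $\eta$ is meet irreducible. Thus $\eta=\ker y$ for some $y\in Y$. Put $\bR:=\bS_y$ and let $\bB\leq\bR$ be the image of $y\tau$. There is an embedding $\lambda:\bB\to\bS$ with $\lambda y\tau=l$. By the maximality of $\eta$, the congruence $\mu|_B$ is non-zero, and so it is the monolith of $\bB$. Hence
\begin{equation}
(y\tau)^{-1}(\mu)=\ker\rho. \label{mono}
\end{equation}
Let $\alpha$ be the intersection of the kernels of the arrows $f$ with $fy\in W$. By (D), $Y(\bR/\alpha)$ consists exactly of these arrows. The map $u(f):=fy$ is a morphism from $Y(\bR/\alpha)$ to $W$, and $u^*\sigma(p)=y\tau(p)/\alpha$. We show that $u^*\sigma$ forces $\rho$ by means of $\lambda$, which contradicts the safety of $\sigma$.

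Let $b\in R$ and $b\equiv_\alpha y\tau(p)$. We have to prove that $b\in B$ and $\lambda(b)/\mu=\rho(p)$. If $y\in W$, then $\alpha$ is zero and this is clear. Let $y\notin W$. We claim that $f(b)=fy\tau(p)$ for every proper arrow $f$. If not, take a counterexample $f$ with the smallest codomain. Then $fy\notin W$ by the definition of $\alpha$. By minimality, no proper arrow separates $f(b)$ from $fy\tau(p)$, so these elements lie in one $\mu$-block. But $\ker\rho\subseteq\ker(fy\tau)$ by (\ref{mono}). Hence ($*$), applied to $fy$, shows that this block has one element, a contradiction.

The claim gives $b\equiv_\mu y\tau(p)$. By ($*$) and (\ref{mono}), $b=y\tau(x_{s(p),i})$ for some $i$. Thus $b\in B$ and $\lambda(b)/\mu=\rho(x_{s(p),i})=\rho(p)$, as required. Therefore $\tau$ satisfies (\ref{unif}).
\end{proof}

\begin{lemma}\label{directed}
Every minimal complete set of unifiers for $\theta$ is finite.
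\end{lemma}

\begin{proof}
Decompose each frame $Y(\bR/\alpha)$ into its connected components, with respect to the edges joining $w$ to $fw$. Altogether there are finitely many components $C$. Define the \textsl{profile} of $\sigma:\bF_X\to\bL(W)$ as the set of all pairs $(C,u^*\sigma)$, where $u:C\to W$ is a morphism. Since $u^*\sigma$ is a map from $\bF_X$ to $\bL(C)$, there are finitely many profiles. A morphism on $Y(\bR/\alpha)$ is an arbitrary family of morphisms on its components, and so the profile determines whether $\sigma$ is safe.

Let unifiers $\sigma:\bF_X\to\bF$ and $\sigma':\bF_X\to\bF'$ have the same profile. A connected diagram is mapped into one summand of a disjoint union. Hence
\[
(\sigma,\sigma'):\bF_X\to\bF\times\bF'=\bL\big(Y(\bF)\sqcup Y(\bF')\big)
\]
has this profile too. By Lemma \ref{safe}, it is safe, and $\sigma$ and $\sigma'$ are instances of one unifier. Two distinct members of a minimal complete set cannot have this property, so their profiles differ.
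\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(2)\Rightarrow(3)$]
Suppose that $h$ has no forest solution. Then $Z\neq\emptyset$, since otherwise $\bS/\mu$ is trivial and the empty forest, with $\bR=\bS$ and $\alpha=\mu$, is a solution. If $\V$ is not nullary, then by Lemma \ref{directed} there is a finite complete set $M$ of unifiers for $\theta$. Choose $r$ so that the codomain of each member of $M$ has at most $r$ homomorphisms to members of $\cS$. Take $v:W\to Z$ from Proposition \ref{ramsey}.

The map $\sigma:=v^*s$ is safe. For if $u^*\sigma=(vu)^*s$ forces $\rho=hs$, then $(vu)^*$ forces $h$ by (F2). The image of $u$ has at most $n$ elements, so by (b) the morphism $vu$ factors through a forest, and we get a forest solution of $h$.

By Lemma \ref{safe} and the completeness of $M$, we have $\sigma=\varphi\tau$ for some $\tau:\bF_X\to\bG$ in $M$ and some $\varphi:\bG\to\bL(W)$. Colour $w\in W$ by the homomorphism $\chi(w):=\pr_w\varphi:\bG\to\bS_w$, and take elements $w_z$ as in (a). Then
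\[
\chi(w_{fz})=\chi(fw_z)=f\circ\chi(w_z),\qquad \chi(w_z)\circ\tau=\pr_{w_z}v^*s=\pr_zs.
\]
So the maps $\chi(w_z)$ are the coordinates of a homomorphism $\psi:\bG\to\bL(Z)$ with $\psi\tau=s$. Since $\bG$ is free, $h\psi$ has a lift $l'$. Then $l'\tau$ is a lift of $\rho$, contrary to (\ref{unif}). This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Fregean varieties and tabular logics}

A variety with a constant $1$ is \textsl{Fregean} if, in each of its algebras, a congruence is determined by the class of $1$ and an element $a$ is determined by the congruence generated by $(1,a)$. An arithmetical Fregean variety is term equivalent to a variety of Brouwerian semilattices with compatible operations \cite[Corollary 4.1]{IdzSloWro09}. Its congruences correspond to semilattice filters, and so it has CEP. Varieties of modal algebras and of commutative residuated lattices are also well known to be arithmetical with CEP. A logic is \textsl{tabular} if its variety is generated by a finite algebra. Thus Corollary \ref{alg} gives the following.

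\begin{corollary}\label{logics}
The unification type is computable from a finite generating algebra, and is unitary, finitary or nullary, for:
\begin{itemize}
\item finitely generated arithmetical Fregean varieties of finite signature;
\item tabular intermediate logics;
\item tabular normal modal logics with finitely many modalities;
\item finitely generated varieties of commutative residuated lattices.
\end{itemize}
\end{corollary}

For intermediate logics the criterion has a simpler form. Let $\V$ be a finitely generated variety of Heyting algebras. Write $\Up(Q)$ for the algebra of upsets of a poset $Q$, and $Q_\bot$ for $Q$ with a new least element. Homomorphisms between finite Heyting algebras are dual to \textsl{p-morphisms}, i.e. maps $p$ with $p({\uparrow}x)={\uparrow}p(x)$. Let $\cK$ be the class of finite rooted posets $Q$ with $\Up(Q)\in\V$. If $\V$ is generated by $\Up(H)$, then $\cK$ consists of the p-morphic images of principal upsets of $H$.

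For a diagram $Z$ let $\widehat Z$ be the poset of the subdiagrams $\langle z\rangle$ under reverse inclusion. If $z$ has sort $\Up(Q)$, then each $x\in Q$ gives an arrow $f_x$, the restriction to ${\uparrow}x$, defined up to an automorphism of its codomain. The map $e_z:x\mapsto\langle f_xz\rangle$ is a strictly increasing p-morphism from $Q$ onto ${\uparrow}\langle z\rangle$. For a frame it is an isomorphism, while for a pattern it may identify points. The map $U\mapsto(e_z^{-1}(U))_z$ is an isomorphism $\Up(\widehat Z)\to\bL(Z)$, natural in $Z$, whose inverse takes $a$ to $\{\langle z\rangle:a(z)=1\}$.

\begin{theorem}\label{posets}
For a non-trivial finitely generated variety $\V$ of Heyting algebras the following conditions are equivalent:
\begin{enumerate}
\item[(1)] $\V$ is unitary or finitary;
\item[(2)] for every pattern $Z$ such that $\widehat Z$ has no least element and $\widehat Z_\bot\in\cK$, there are a forest $T$ over $Z$ and an upset $U$ of $\widehat T$ such that $U$ is mapped onto $\widehat Z$ and $U_\bot\in\cK$.
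\end{enumerate}
\end{theorem}

\begin{proof}
For $\bS=\Up(G_\bot)$ we have $\bS/\mu=\Up(G)$, and $\bS$ splits iff $G$ has a least element. A lifting problem is therefore the restriction map to an upset $G$ of $\widehat Z$ without a least element such that $G_\bot\in\cK$.

$(2)\Rightarrow(1)$. By (F2) we can pass to a subdiagram and assume that $G=\widehat Z$. Take $T$ and $U$ as in (2), and put $\bR:=\Up(U_\bot)$ and $\alpha:=\mu$. By Proposition \ref{dual}(3), $Y(\bR/\mu)$ is isomorphic to the subdiagram of $T$ corresponding to $U$, which gives $u$. The p-morphism $U_\bot\to G_\bot$ embeds $\bS$ into $\bR$ as the preimage of the image of $(qu)^*$. The inverse of this embedding shows that $(qu)^*$ forces $h$. So Theorem \ref{main} applies.

$(1)\Rightarrow(2)$. Take a forest solution of the problem with $G=\widehat Z$. Here $\bR=\Up(Q)$ and $\bR/\alpha=\Up(Q_0)$ for an upset $Q_0$ of some $Q\in\cK$, and we have p-morphisms $Q_0\to\widehat T\to G$. Since $(qu)^*$ forces an injective map, it is injective, and so $Q_0$ is mapped onto $G$. The domain of $\lambda$ is $\Up(Q')$, where $Q'=G\cup(Q\setminus Q_0)$ arises from $Q$ by identifying the points of $Q_0$ with equal images. The dual of $\lambda$ is a p-morphism $G_\bot\to Q'$ that is the identity on $G$. It takes the root to a point $x$ with ${\uparrow}x=\{x\}\cup G$. As $G$ has no least element, $x\in Q\setminus Q_0$. The points of $Q$ strictly above $x$ lie in $Q_0$ and are mapped onto $G$. Their image $U$ in $\widehat T$ is as required, because $U_\bot$ is a p-morphic image of the upset of $Q$ generated by $x$.
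\end{proof}

\begin{remark}
Let $H$ be the four-element poset obtained by adding a root to the disjoint union of a point and a two-element chain. Its class $\cK$ contains the fork, i.e. the rooted poset with three points, two of them maximal. So there is a pattern $Z$ with $\widehat Z_\bot=H$ in which the lower point of the chain has the sort of the fork, and $e_z$ identifies the two maximal points. An upset $U$ as in (2) would contain a fork and one more point, so $U_\bot$ would be larger than $H$. This recovers the known fact that the logic of $H$ is nullary, see \cite{Ghi04,DKW22}.
\end{remark}

We finish with two applications to infinite families. An \textsl{atom} of a rooted poset is a point covering the root. We regard a graph as a poset in which each edge lies below its two ends.

\begin{corollary}\label{cycles}~
\begin{enumerate}
\item[(1)] Let $H$ be a finite rooted poset with distinct atoms $x_1,\ldots,x_p$ and distinct points $a_1,\ldots,a_p$, where $p\geq2$, such that $a_i$ covers $x_i$ and $x_{i+1}$ (indices modulo $p$). Then the logic of $H$ is nullary.
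\item[(2)] Let $G$ be a finite connected loopless graph with at least one edge. Then the logic of $G_\bot$ is finitary if $G$ is a tree, and nullary otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take the frame $Z$ with $\widehat Z_\bot=H$, and suppose that $T$ and $U$ are as in Theorem \ref{posets}. No member of $\cK$ is larger than $H$, so $U\to\widehat Z$ is an isomorphism. We may thus regard the $x_i$ and $a_i$ as points of $\widehat T$. The $x_i$ are minimal there, since $\widehat T\to\widehat Z$ is strictly increasing. List the vertices of the forest so that each has at most one earlier neighbour. This builds $\widehat T$ as an increasing union of upsets. Each step that adds anything adds a rooted poset meeting the old part in an empty or principal upset. The $x_i$ can appear only as the roots of these posets. When the last of them appears, its covers $a_{i-1}$ and $a_i$ are already present. So both lie in some ${\uparrow}y$ with $y>x_i$, and $a_{i-1}=y=a_i$, a contradiction.

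(2) If $G$ has a cycle, apply (1). Let $G$ be a tree. Since $G$ is connected, the only members of $\cK$ of height two are the chain and the fork. Let $Z$ be as in Theorem \ref{posets}(2). If $\widehat Z$ is an antichain, then $Z$ is itself a forest. Otherwise $\widehat Z_\bot$ has height three, and there is a p-morphism from $G$ onto $\widehat Z$. Contract the edges of $G$ that are mapped to maximal points. For each edge mapped to a point with the sort of the chain, identify its ends but keep the edge as a point below them. All other edges are mapped to points with the sort of the fork. The resulting poset $U$ is a p-morphic image of $G$, so $U_\bot\in\cK$, and its covering graph is a tree. Label the vertices of this graph according to the map $U\to\widehat Z$, and its edges by the corresponding arrows onto the two-element algebra. We obtain a forest $T$ with $\widehat T=U$. Thus condition (2) of Theorem \ref{posets} holds. The logic is not unitary, because it refutes the weak excluded middle, see \cite{Ghi99}.
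\end{proof}

\begin{remark}
By the theorem of Kleitman and Rothschild \cite{KleRot75}, in almost all partial orders $Q$ on $N$ labelled points there is a middle level of $(\frac12+o(1))N$ points, and each of the $(\frac14+o(1))N$ minimal points is covered by $(\frac14+o(1))N$ of them. Among any three minimal points two then have at least two common covers. By Corollary \ref{cycles}(1), the proportion of $Q$ for which the logic of $Q_\bot$ is nullary tends to $1$. This gives a precise form to the claim, made in \cite{DKW25}, that most intermediate logics are nullary.
\end{remark}

\end{document}
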